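\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\smooth}{\mathsf{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\esp}{\mathbb{E}}
\DeclareMathOperator{\tesp}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\Proba}{\mathbb{P}}
\DeclareMathOperator{\esssup}{\mathrm{ess\,sup}}

\title[Critical exponents for nonlinear smoothing transforms]
{Non-degeneracy and critical exponents for nonlinear smoothing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barral and Peyri\`ere attached a non-negative martingale to a nonlinear
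smoothing transform and asked when its limit is non degenerate. We give a
necessary and sufficient condition, under no moment assumption, and show that
outside the $L^2$ regime there is at most one fixed point with mean~1. For
transforms of fixed degree with finitely many weights having all moments, we
describe the tail of the limit. We then study the transition in the case where
the martingale is the partition function of a directed polymer on a diamond
lattice with site disorder. There are two kinds of critical points, and both
occur. If the critical inverse temperature $\beta_c$ exceeds the $L^2$
threshold, the gap $F$ between annealed and quenched free energies satisfies
$\log(1/F(\beta))\asymp(\beta-\beta_c)^{-3/4}$. If the two thresholds
coincide, the exponent is $1/2$ instead of $3/4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper starts from the question which closes the article~\cite{BP} of
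Barral and Peyri\`ere. These authors solved a nonlinear version of Mandelbrot's
equation by means of a martingale, which they controlled in $L^2$, and they
asked for the exact condition under which it does not degenerate. The condition
turns out to be unlike that of the linear theory, and so does the transition
which takes place when it ceases to hold.

Here is the equation. The data are a sequence $a=(a_j)_{j\ge1}$ of non-negative
random weights with $\esp\sum a_j=1$, and an independent random integer
$N\ge0$ with $\Proba(N\ge1)>0$. For a law $\mu$ on $\mathbb R_+$ put
\begin{equation}\label{NL}
\smooth\mu=\mathscr L\sum_{j\ge1}a_j\prod_{k=0}^{N}W_k(j),
\end{equation}
where $\mathscr L$ means ``law of'' and the $W_k(j)$ are independent, with
law~$\mu$, and independent of $(a,N)$. The martingale $(Z_n)$ of~\cite{BP}
satisfies $\mathscr LZ_n=\smooth^n\delta_1$. Leaving aside the case
$\sum a_j\equiv1$, where $Z_n\equiv1$, we prove that its limit is non
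degenerate if and only if
\begin{equation*}
\min_{1\le p\le2}\ \esp\Bigl(\sum_{j\ge1}a_j^p\Bigr)\,
\esp\Bigl((N+1)\,(\esp Z_n^p)^N\Bigr)\le1\qquad\text{for all }n\ge0.
\end{equation*}
Except on a critical boundary, finitely many generations suffice to decide
whether this holds.

The main result is a description of the transition. Take $N=s-1$ and $b>s$
independent weights proportional to $\e^{\beta\omega_j}$. Then $Z_n$ is the
normalized partition function of a directed polymer on a diamond lattice. It is
bounded in $L^2$ for $\beta\le\beta_2$ and non degenerate for
$\beta\le\beta_c$. For $\beta>\beta_c$ it decays like $\exp(-s^nF(\beta))$. We
prove that, as $\beta$ decreases to~$\beta_c$,
\begin{equation*}
\log\frac1{F(\beta)}\asymp
\begin{cases}
(\beta-\beta_c)^{-3/4}&\text{if }\beta_c>\beta_2,\\
(\beta-\beta_c)^{-1/2}&\text{if }\beta_c=\beta_2,
\end{cases}
\end{equation*}
where $\asymp$ means that the ratio stays between two positive constants. For
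standard Gaussian disorder and $s=2$, the first case occurs when $b\ge15$. The
second occurs when $b=3$, and then $\beta_c=\sqrt{\log(9/8)}$.

Section~\ref{sec2} presents the setting and the earlier work.
Section~\ref{sec3} deals with non-degeneracy and uniqueness in full generality,
and Section~\ref{sec4} with tails. The critical point of the polymer is studied
in Section~\ref{sec5}, and the two bounds on $F$ are proved in
Sections~\ref{sec6} and~\ref{sec7}.

\section{Nonlinear cascades}\label{sec2}

Let $\mathscr P$ be the set of laws on $\mathbb R_+$ with mean~1. As
in~\cite{BP}, the weights are called \emph{conservative} if $\sum a_j=1$ almost
surely, that is, if $\smooth\delta_1=\delta_1$. The letters $c$ and $C$ denote
positive constants whose values may change from line to line. We often use the
following elementary fact: if $X\ge0$ has a given positive mean and
$\esp X^p\le C$ for some $p>1$, then $\Proba(c\le X\le1/c)\ge c$, where $c$
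depends only on these data.

\subsection{The martingale and its moments}

Attach an independent copy $(a(w),N(w))$ of $(a,N)$ to each finite word $w$
whose letters are pairs $(j,k)$, $j\ge1$, $k\ge0$. Put $Z_0(w)=1$ and
\begin{equation}\label{rec}
Z_{n+1}(w)=\sum_{j\ge1}a_j(w)\prod_{k=0}^{N(w)}Z_n\bigl(w\cdot(j,k)\bigr).
\end{equation}
The values $Z_n$ at the empty word form a martingale \cite[\S3.3 and
\S7.1]{BP}. Let $Z$ be its limit, and let $\M_n$ and $\M$ be the laws of $Z_n$
and~$Z$.

Set $g(x)=\esp x^{N+1}$ and, for $\mu\in\mathscr P$,
\begin{equation*}
\phi(p)=\esp\sum_{j\ge1}a_j^p,\qquad m_\mu(p)=\int x^p\mu(\dif x),\qquad
\Lambda_\mu(p)=\phi(p)\,g'\bigl(m_\mu(p)\bigr).
\end{equation*}
These quantities may be infinite. If $X_j$ denotes the $j$-th term of the sum
in~\eqref{NL}, we have, for $p\ge1$,
\begin{equation}\label{mom}
m_{\smooth\mu}(p)=\phi(p)\,g\bigl(m_\mu(p)\bigr)+R_\mu(p),\qquad
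R_\mu(p)=\esp\Bigl[\Bigl(\sum_jX_j\Bigr)^p-\sum_jX_j^p\Bigr]\ge0.
\end{equation}
The number $R_\mu(2)=\esp\sum_{i\ne j}a_ia_j$ does not depend on~$\mu$. We
write $m_n,\Lambda_n,R_n$ when $\mu=\M_n$, and $m,\Lambda,R$ when $\mu=\M$.

In the linear case $N=0$, which we have excluded, the theorem of Kahane and
Peyri\`ere~\cite{KP} and its extensions \cite{Biggins,DL,Liu} say that, under
integrability conditions, $Z$ is non degenerate exactly when $\phi'(1)<0$. In
the nonlinear case, \cite{BP} treats the regime in which the closed recursion
\eqref{mom} with $p=2$ stays bounded.

\subsection{Comparison of cascades}

If $X$ and $X'$ are non-negative with the same finite mean, their
\emph{potential} is the function
\begin{equation*}
V(t)=\esp(X'-t)_+-\esp(X-t)_+=\esp(t-X')_+-\esp(t-X)_+,\qquad t>0.
\end{equation*}
We write $X\preceq X'$ if $V\ge0$; this is the convex order. When the mean
is~1, $V(t)\le\min(t,1)$. For $X\preceq X'$ and $h\ge0$ put
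$[X,X'](h)=\int_0^\infty V(t)h(t)\,\dif t$. The same notation is used for laws.
The bracket is additive along increasing chains, and Taylor's formula gives
$\esp f(X')=\esp f(X)+[X,X'](f'')$ for smooth convex~$f$. If $(A,B)$ is
non-negative and independent of $X$ and $X'$, then
\begin{equation}\label{swap}
[AX+B,AX'+B](h)=\int_0^\infty V(t)\,\esp\bigl[A^2h(At+B)\bigr]\,\dif t.
\end{equation}

By changing the variables in~\eqref{NL} one at a time we see that $\smooth$
preserves~$\preceq$. For $1\le p\le2$ the function $x\mapsto(x+B)^p-x^p$ is
concave, so the same procedure gives
\begin{equation}\label{Rmon}
\mu\preceq\mu'\ \Longrightarrow\ R_\mu(p)\ge R_{\mu'}(p)\qquad(1\le p\le2).
\end{equation}
(Infinite sums are handled by monotone convergence.) Thus the two terms
in~\eqref{mom} vary in opposite directions. Note also that $\delta_1$ is the
least element of~$\mathscr P$, and that $\M_n\preceq\M_{n+1}$.

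\subsection{An example: polymers on diamond lattices}\label{polymer}

Fix integers $b>s\ge2$ and a non constant integrable variable $\omega$ with
$\esp\e^{\beta\omega}<\infty$ for all $\beta>0$. Put
$W_\beta=\e^{\beta\omega}/\esp\e^{\beta\omega}$. Take $N=s-1$, let
$a_1,\dots,a_b$ be independent copies of $W_\beta/b$, and let $a_j=0$ for
$j>b$.

The diamond lattice is obtained by repeatedly replacing each edge by $b$
branches of $s$ edges. If $\omega$ is the sum of the energies of the $s-1$
inner sites of a branch, $Z_n$ is the normalized partition function of the
polymer of Lacoin and Moreno~\cite{LM}. It is the site version of a model of
Derrida and Griffiths~\cite{DG} and Cook and Derrida~\cite{CD}. It is proved
in~\cite{LM} that
\begin{equation*}
F(\beta)=-\lim_{n\to\infty}s^{-n}\esp\log Z_n
\end{equation*}
exists, that there is $\beta_c>0$ such that $Z$ is non degenerate exactly for
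$\beta\le\beta_c$, and that $F(\beta)>0$ exactly for $\beta>\beta_c$. Moreover
$\beta_c<\infty$ if $\omega$ is not bounded above. The behavior of $F$ near the
transition is studied there for $b\le s$, where $\beta_c=0$. For $b>s$ the
value of $\beta_c$ is stated as an open problem, and we know of no earlier
result on the critical behavior.

For bond disorder, Monthus and Garel~\cite{MG} predicted a power law, governed
by a heavy tailed fixed point (see Remark~\ref{remMG}). On $\mathbb Z^d$,
$d\ge3$, Junk and Lacoin~\cite{JL} proved that the thresholds for $Z$ and for
$F$ coincide, and Lacoin~\cite{Lacoin} proved that $F$ vanishes faster than any
power of $\beta-\beta_c$.

After size-biasing and taking logarithms, \eqref{rec} resembles the recursion
of Derrida and Retaux~\cite{DR} and that of parking on a binary tree, solved by
Aldous, Contat, Curien and H\'enard~\cite{ACCH}. This analogy has guided us.
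For the integer valued Derrida--Retaux model, the free energy at distance
$\eps$ from criticality is $\exp(-\eps^{-1/2+o(1)})$ under a moment
condition~\cite{CDDHLS}. The proofs in \cite{ACCH,CDDHLS} rest on closed
equations for generating functions. No such equation is available here, since
$R_\mu(p)$ depends on the whole law~$\mu$.

\section{Non-degeneracy}\label{sec3}

In this section nothing is assumed beyond $\esp\sum a_j=1$ and
$\Proba(N\ge1)>0$.

\subsection{A constraint on fixed points}

For a fixed point with a finite moment of order $p$, Equation~\eqref{mom} gives
$\phi(p)\esp\bigl(m_\mu(p)^N\bigr)\le1$. The next lemma gains a factor $N+1$
for a suitable~$p$. The reason is that a large product can be caused by any one
of its factors.

\begin{lemma}\label{key}
If $\mu\in\mathscr P\setminus\{\delta_1\}$ and $\smooth\mu=\mu$, then
$\Lambda_\mu(p)\le1$ for some $p>1$.
\end{lemma}

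\begin{proof}
Let $X$ have law~$\mu$. It is unbounded. Indeed, if $M=\esssup X$ were finite,
the equation would give $M\ge M^2\esssup\sum a_j\ge M^2$, whence
$\mu=\delta_1$.

We use size-biasing, as in~\cite{KP}. Let $\xi,Y_0,Y_1,\dots$ be independent,
independent of~$N$, with $\esp f(\xi)=\esp\sum a_jf(\log a_j)$ and
$\esp f(Y_k)=\esp Xf(\log X)$. Put $G(y)=\Proba(Y_0>y)>0$. The function
$x\mapsto x\ind_{\{x>\e^y\}}$ is superadditive, so
\begin{equation*}
G(y)\ge\Proba(\xi+Y_0+\dots+Y_N>y).
\end{equation*}
For an integer $K$ define a measure $\nu_K$, carried by $[-r,r]$ with
$r=K(K+1)$, by
\begin{equation*}
\int f\,\dif\nu_K=\esp\bigl[(N+1)f(\xi+Y_1+\dots+Y_N);\
N,|\xi|,|Y_1|,\dots,|Y_N|\le K\bigr].
\end{equation*}
By keeping only the disjoint events on which exactly one of $Y_0,\dots,Y_N$
lies outside $[-K,K]$, we get
\begin{equation}\label{super}
G(y)\ge\int G(y-x)\,\nu_K(\dif x)\qquad(y>r+K).
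\end{equation}

For $\theta\ge0$, $\hat\nu_K(\theta)=\int\e^{\theta x}\nu_K(\dif x)$ increases
to $\Lambda_\mu(1+\theta)$ as $K\to\infty$. Suppose that the lemma is false. As
$\Lambda_\mu(1)=1+\esp N$, this limit exceeds~1 for all $\theta\ge0$. For $K$
large, $\nu_K$ charges $(1,\infty)$, so $\hat\nu_K(\theta)\to\infty$ as
$\theta\to\infty$. The sets $\{\theta\ge0:\hat\nu_K(\theta)\le1\}$ are then
compact and decrease to the empty set. So we can fix $K$, and then $\delta>0$,
such that $\e^{-\delta r^2}\hat\nu_K(\theta)>1$ for all $\theta\ge0$.

By~\eqref{super}, $G(y)\ge cG(y-1)$ for large~$y$, so $G$ decays at most
exponentially. Fix $y_1>r+K$. The lower semicontinuous function
$\log G(y)+\delta(y-y_1)^2$ attains its minimum on $\mathbb R$ at some
point~$y$, and $y\ge y_1$ because $G$ is non-increasing. With
$\theta=2\delta(y-y_1)\ge0$, minimality reads
$G(y-x)\ge G(y)\e^{\theta x-\delta x^2}$ for all~$x$. Then \eqref{super} gives
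$1\ge\e^{-\delta r^2}\hat\nu_K(\theta)$, a contradiction.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{criterion}
If the weights are not conservative, the following assertions are equivalent.
\begin{enumerate}
\item $\Proba(Z>0)>0$.
\item $\smooth$ has a fixed point in $\mathscr P$.
\item $\min_{1\le p\le2}\Lambda_n(p)\le1$ for all $n\ge0$.
\item $(Z_n)$ is bounded in $L^p$ for some $p>1$.
\end{enumerate}
When they hold, $\M$ is a fixed point in $\mathscr P$, and $\Lambda(p)\le1$ for
some $p\in(1,2]$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The terms with $j>J$ in~\eqref{rec} have total expectation
$\esp\sum_{j>J}a_j$, whatever~$n$. So we can pass to the limit, and
$\smooth\M=\M$. Thus $\esp Z=g(\esp Z)$. Since $g(x)<x$ on $(0,1)$, we get
$\esp Z=1$.

(2)$\Rightarrow$(3). Let $\mu$ be a fixed point and $p$ be given by
Lemma~\ref{key}. From $\delta_1\preceq\mu$ we get $\M_n\preceq\mu$, hence
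$\Lambda_n(p)\le1$. This suffices if $p\le2$. If $p>2$, the sequence
$x_n=m_n(2)$ is bounded. It satisfies $x_{n+1}=\phi(2)g(x_n)+R_0(2)$ and
$x_1>x_0$, so it is strictly increasing. If we had $\phi(2)g'(x_n)>1$ for
some~$n$, its increments would increase from then on, by convexity. Hence
$\Lambda_n(2)\le1$ for all~$n$.

(3)$\Rightarrow$(4). The functions $\Lambda_n$ are lower semicontinuous and
increase with~$n$. So there is $p\in[1,2]$ with $\Lambda_n(p)\le1$ for
all~$n$, and $p>1$ since $\Lambda_n(1)>1$. As $g'(x)\to\infty$ when
$x\to\infty$, the sequence $m_n(p)$ is bounded. In the limit, $\Lambda(p)\le1$.

(4)$\Rightarrow$(1) is clear.
\end{proof}

So degeneracy is always detected at a finite generation. The same is true of
non-degeneracy, unless $\min_{[1,2]}\Lambda=1$.

\begin{proposition}\label{certificate}
Suppose that the weights are not conservative. If, for some $n\ge0$,
$p\in(1,2]$ and $x<\infty$,
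\begin{equation}\label{cert}
m_n(p)<x\quad\text{and}\quad\phi(p)g(x)+R_n(p)<x,
\end{equation}
then $Z$ is non degenerate. Conversely, such $n,p,x$ exist if $Z$ is non
degenerate and $\min_{[1,2]}\Lambda<1$.
\end{proposition}

\begin{proof}
By \eqref{mom} and \eqref{Rmon}, \eqref{cert} implies $m_k(p)<x$ for all
$k\ge n$. Conversely, let $\Lambda(p)<1$. After decreasing $p$ slightly, we may
assume that $g$ is finite in a neighborhood of $m(p)$. The function
$x\mapsto\phi(p)g(x)+R(p)-x$ vanishes at $m(p)$ with a negative derivative, so
it is negative at some $x>m(p)$. Finally $R_n(p)\to R(p)$ by~\eqref{mom}.
\end{proof}

\subsection{Uniqueness}

Here the conservative case is allowed.

\begin{theorem}\label{unique}
A fixed point $\mu\in\mathscr P$ of $\smooth$ other than $\M$ has a finite
moment of some order $p>2$. In particular, if $(Z_n)$ is not bounded in $L^2$,
there is no such fixed point.
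\end{theorem}

\begin{proof}
We have $\M\in\mathscr P$ by Theorem~\ref{criterion} (trivially in the
conservative case), and $\M\preceq\mu$. Let $p$ be given by Lemma~\ref{key}.
Then $m(p)<m_\mu(p)<\infty$. If $p\le2$, then \eqref{mom}, \eqref{Rmon} and the
strict convexity of $g$ give
\begin{equation*}
m_\mu(p)-m(p)\le\phi(p)\bigl(g(m_\mu(p))-g(m(p))\bigr)
<\Lambda_\mu(p)\bigl(m_\mu(p)-m(p)\bigr),
\end{equation*}
which is absurd. The last assertion follows from $\M_n\preceq\mu$.
\end{proof}

\begin{remark}\label{remMG}
For $N=1$ and $a_1=\dots=a_b=1/b$, $\smooth$ is the renormalization map of the
polymer with bond disorder. By Theorem~\ref{unique}, the invariant law with
finite mean and infinite variance proposed in~\cite{MG} does not exist.
\end{remark}

\section{Explosion of moments}\label{sec4}

From now on $N=s-1\ge1$ is constant, $a_j=0$ for $j>b$, and $\phi(p)<\infty$
for all $p>0$. It is convenient to put
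\begin{equation*}
\kappa=(s\phi)^{1/(s-1)},\quad u_\mu=\kappa m_\mu-1,\quad
\Delta_\mu=1-\frac1s-\kappa R_\mu,\quad q(x)=\frac{(1+x)^s-1-sx}{s}.
\end{equation*}
Then $\Lambda_\mu=(1+u_\mu)^{s-1}$, and \eqref{mom} becomes
\begin{equation}\label{ric}
u_{\smooth\mu}=u_\mu+q(u_\mu)-\Delta_\mu.
\end{equation}
We abbreviate to $u_n,\Delta_n$ and $u,\Delta$ as before. On $[-1,\infty)$ the
function $x+q(x)$ increases and $q'$ vanishes only at~0. On $[-1,1]$ we have
$cx^2\le q(x)\le Cx^2$.

In the rest of this section the weights are not conservative and $Z$ is non
degenerate. Let $p_0=\sup\{p:m(p)<\infty\}$, which exceeds~1 by
Theorem~\ref{criterion}. For $1<p<p_0$, \eqref{mom} gives
$\phi(p)m(p)^{s-1}\le1$. As $Z$ is unbounded, it follows that $p_0<\infty$ and
$m(p_0)<\infty$. So
\begin{equation}\label{fix}
q\bigl(u(p)\bigr)=\Delta(p)\qquad(1\le p\le p_0).
\end{equation}

The function $\Delta$ is analytic beyond~$p_0$. Indeed, with the notation
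of~\eqref{mom},
\begin{equation*}
R(p)=(p-1)\int_0^\infty t^{p-2}\,
\esp\Bigl[\sum_jX_j\ind_{\{X_j<t<\sum_iX_i\}}\Bigr]\dif t.
\end{equation*}
By singling out the largest $X_j$ we get
$R(p)\le pb^{p-1}\sum_{i\ne j}\esp X_i^{p-1}X_j$, which is finite for
$1<p<p_0+1$. So the Mellin transform above is analytic on this interval. The
analysis of the zeros of $\Delta$ which follows is in the spirit of Tutte's
quadratic method; compare~\cite{ACCH}.

\begin{lemma}\label{puiseux}
Let $p\in(1,p_0]$ be such that $\Lambda(p)=1$. For small $\lambda>0$,
$u(p-\lambda)$ is a convergent power series in $\lambda^{1/2}$. Its first non
zero term has order $\lambda^{k/2}$ with $1\le k\le4$. If $k$ is even, it is a
power series in~$\lambda$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is the Laplace transform of a positive measure which is
not concentrated at~0, so $\Lambda''\ge c$ on $(1,p_0)$. In particular $u$ does
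not vanish on any interval. By~\eqref{fix},
$\Delta(p-\lambda)=\lambda^kd(\lambda)$ with $k\ge1$, $d$ analytic and
$d(0)>0$. Near~0 we can write $q=\tilde q^{\,2}$, with $\tilde q$ analytic and
invertible. Hence
$u(p-\lambda)=\tilde q^{\,-1}\bigl(\pm\lambda^{k/2}\sqrt{d(\lambda)}\bigr)$,
with a constant sign. If $k$ exceeded~4, $\Lambda''(p-\lambda)$ would tend
to~0.
\end{proof}

\begin{theorem}\label{tails}
We have $\Lambda(p_0)=1$. Moreover, as $\lambda\downarrow0$ and $x\to\infty$,
\begin{enumerate}
\item if $\min_{[1,p_0]}\Lambda<1$, then
$$\Lambda(p_0-\lambda)-1\sim-c\lambda^{1/2}\quad\text{and}\quad
\esp[Z^{p_0};Z>x]\sim c'(\log x)^{-1/2};$$
\item if $\min_{[1,p_0]}\Lambda=1$, then
$$\Lambda(p_0-\lambda)-1\sim c\lambda^{3/2}\quad\text{and}\quad
\esp[Z^{p_0};Z>x]\sim c'(\log x)^{-3/2}.$$
\end{enumerate}
\end{theorem}

For bond disorder, the relation $\Lambda(p_0)=1$ and the presence of some
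logarithmic correction were derived heuristically in~\cite{MG}.

\begin{proof}
By Landau's theorem, the Laplace transform of a positive measure is singular at
its abscissa of convergence \cite[Ch.~II, \S5]{Widder}. So $u$ has no analytic
continuation at~$p_0$. If $u(p_0)\ne0$, then $q$ is locally invertible at
$u(p_0)$ and \eqref{fix} provides such a continuation. So $u(p_0)=0$, and for
the same reason the integer $k$ of Lemma~\ref{puiseux} is odd. As $\Lambda$ is
convex, the leading coefficient is negative if $k=1$ and positive if $k=3$. In
the latter case the left derivative of $\Lambda$ at $p_0$ vanishes, so
$\Lambda\ge1$.

Let $\varrho(\dif y)=\esp[Z^{p_0};\log Z\in\dif y]$. Termwise differentiation
gives $m''(p_0-\lambda)\sim c\lambda^{k/2-2}$, hence
$\int_0^\infty y^2\e^{-\lambda y}\varrho(\dif y)\sim c\lambda^{k/2-2}$. By
Karamata's Tauberian theorem \cite[XIII.5]{Feller},
$I(y)=\int_0^yt^2\varrho(\dif t)\sim c''y^{2-k/2}$. Therefore
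\begin{equation*}
\varrho\bigl((y,\infty)\bigr)=2\int_y^\infty\frac{I(t)}{t^3}\,\dif t
-\frac{I(y)}{y^2}\sim c''\Bigl(\frac4k-1\Bigr)y^{-k/2}.\qedhere
\end{equation*}
\end{proof}

\section{The diamond lattice: two kinds of critical points}\label{sec5}

We now work in the setting of Section~\ref{polymer}, and suppose that
$\beta_c<\infty$. Constants may depend on $b$, $s$ and the law of~$\omega$.

\subsection{Study of $\Lambda$ at the critical point}

If $\beta<\beta'$, the difference $W_{\beta'}-W_\beta$ changes sign only once
as a function of~$\omega$. As is well known, this implies
$W_\beta\preceq W_{\beta'}$. So, for $p>1$, $\Lambda_n(p)$ is a continuous
increasing function of~$\beta$, and Theorem~\ref{criterion} shows again that
$Z$ is non degenerate exactly for $\beta\le\beta_c$.

At $p=2$ the term $\Delta_n(2)=1-1/s-(1-1/b)\kappa(2)$ of \eqref{ric} does not
depend on~$n$. If it is negative, $u_n(2)\to\infty$. If it is non-negative,
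then $u_0(2)=\kappa(2)-1<0$ because $b>s$, and $u_n(2)\le0$ for all~$n$. It is
positive at $\beta=0$, where it equals $q(\kappa(2)-1)$. So $(Z_n)$ is bounded
in $L^2$ exactly for $\beta\le\beta_2$, where $\beta_2\in(0,\beta_c]$ is
defined by
\begin{equation*}
\esp W_{\beta_2}^2=\frac bs\Bigl(\frac{b(s-1)}{s(b-1)}\Bigr)^{s-1}.
\end{equation*}
At $\beta=\beta_2$ we have $\Delta(2)=0$, hence $\Lambda(2)=1$.

\begin{proposition}\label{critical}
Let $\beta=\beta_c$. There are $p_c\in(1,2]$, $c_0>0$ and $\alpha$ such that
$\Lambda>1$ on $[1,p_c)$, $\Lambda(p_c)=1$, and
\begin{equation}\label{alpha}
\Lambda(p_c-\lambda)-1\sim c_0\lambda^\alpha\qquad(\lambda\downarrow0).
\end{equation}
If $\beta_c>\beta_2$, then $p_c=p_0<2$ and $\alpha=3/2$. If $\beta_c=\beta_2$,
then $p_c=2$ and $\alpha\in\{1,3/2,2\}$.
\end{proposition}

\begin{proof}
Condition~\eqref{cert} is open in~$\beta$, so it cannot hold at~$\beta_c$.
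Thus $\Lambda\ge1$ on $[1,2]$. If $\beta_c>\beta_2$, then $p_0<2$ and we are in
case~(2) of Theorem~\ref{tails}. If $\beta_c=\beta_2$, apply
Lemma~\ref{puiseux} at $p=2$; the value $k=1$ is excluded because $\Lambda$ is
convex and at least~1. In both cases $\Lambda>1$ on $[1,p_c)$ by strict
convexity.
\end{proof}

For $0<\beta<\beta_c$ we have $\Lambda(p_c)<1$, because $\phi(p_c)$ is strictly
increasing in~$\beta$. So \eqref{cert} holds at some generation and the tail is
that of Theorem~\ref{tails}(1).

\begin{proposition}\label{gauss}
Let $s=2$ and let $\omega$ be standard Gaussian. If $b=3$, then
$\beta_c=\beta_2=\sqrt{\log(9/8)}$. If $b\ge15$, then $\beta_c>\beta_2$.
\end{proposition}

\begin{proof}
Take $\beta=\beta_2$. Then $\e^{\beta^2}=b^2/(4(b-1))$, $m(2)=2(b-1)/b$ and
$\phi(p)=b^{1-p}\e^{\beta^2p(p-1)/2}$.

Let $b=3$. Then $\phi(3)=81/512$ and
$R_n(3)=\frac23\e^{\beta^2}m_n(2)^2+\frac29\le\frac{14}9$. The map
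$x\mapsto\frac{81}{512}x^2+\frac{14}9$ fixes $224/81$. So $m(3)\le224/81$ and
$\Lambda(3)\le7/8$. As $\Lambda(2)=1$, convexity gives $\Lambda\ge1$ on
$[1,2]$. We have just seen that this is impossible when $0<\beta<\beta_c$.

For any $b$ and $1\le p\le2$, H\"older's inequality gives
$\Lambda(p)\le2\phi(p)m(2)^{p-1}$. At $p=2$ the right hand side equals~1, and
its logarithmic derivative is $\log\bigl(b/(4\sqrt{b-1})\bigr)$. This is
positive for $b\ge15$. Then $\Lambda(p)<1$ for some $p<2$, so
$\beta_2\ne\beta_c$.
\end{proof}

\subsection{The free energy}

\begin{theorem}\label{main}
Put $\zeta=3/4$ if $\beta_c>\beta_2$, and $\zeta=1/2$ if $\beta_c=\beta_2$.
There are $c,C>0$ such that, for all small enough $\eps>0$,
\begin{equation*}
\exp(-C\eps^{-\zeta})\le F(\beta_c+\eps)\le\exp(-c\,\eps^{-\zeta}).
\end{equation*}
\end{theorem}

The next lemma reduces the proof to finding how many generations the moments
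need to become large. Its second part uses the fractional moment argument
of~\cite{LM}.

\begin{lemma}\label{time}
The following holds uniformly for $\beta\in[\beta_c,\beta_c+1]$ and $n\ge0$.
\begin{enumerate}
\item Given $p>1$ and $M$, there are $c$ and $C$ such that $m_n(p)\le M$
implies $F(\beta)\le C\e^{-cn}$.
\item If $\esp Z_n\log Z_n\ge1+\log b$, then $F(\beta)\ge cs^{-3n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D_k=\esp\log_-Z_k$. By~\eqref{rec},
$\log_-Z_{k+1}\le\min(\xi_1,\xi_2)$, where $\xi_j$ is the sum of the $\log_-$
of the $s+1$ factors of the $j$-th term. The $\xi_j$ are independent and
$\esp\xi_j\le sD_k+C$. For $k\le n$ we have $m_k(p)\le M$, hence
$\Proba(\xi_2\le C)\ge c$. Therefore $D_{k+1}\le(1-c)sD_k+C$, and
$D_n\le Cs^n\e^{-cn}$. On the other hand
$\esp\log Z_{k+1}\ge s\esp\log Z_k+\esp\log a_1$ for all~$k$. So
$F(\beta)\le s^{-n}(D_n+C)$.

(2) By~\eqref{mom}, $\log m_n(2)\le Cs^n$. Jensen's inequality for the
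probability $Z_n\Proba$ gives
$\esp Z_n\log^2(\e+Z_n)\le\log^2(\e+m_n(2))\le Cs^{2n}$. So, for
$0<\delta\le1/2$, Taylor's formula yields
\begin{equation*}
m_n(1-\delta)\le1-\delta(1+\log b)+C\delta^2s^{2n}.
\end{equation*}
Put $\ell_k=\log m_k(1-\delta)+\delta\log b$. For $\delta=cs^{-2n}$ we get
$\ell_n\le-\delta/2$. Subadditivity of $x^{1-\delta}$ gives
$m_{k+1}(1-\delta)\le b^\delta m_k(1-\delta)^s$, hence $\ell_{k+1}\le s\ell_k$.
Thus $(1-\delta)\esp\log Z_k\le\ell_k\le-s^{k-n}\delta/2$ for $k\ge n$.
\end{proof}

\subsection{One step of the dynamics}

\emph{In the rest of the proof $p=p_c$ and $\beta=\beta_c+\eps$. The symbols
$\smooth$, $a_j$, $\phi$, $\kappa$, $\M_n$, $\M$, $m$, $\Lambda_n$, $\Lambda$
refer to~$\beta_c$, and objects relative to $\beta$ carry this letter as an
index.}

Let $\mu\preceq\mu'$ in $\mathscr P$, with potential~$V$. Let
$X_1,\dots,X_s$ have law $\mu$ and $X'_1,\dots,X'_s$ have law $\mu'$, all
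independent and independent of~$a$. Put
\begin{equation*}
A_l=a_1X'_1\cdots X'_{l-1}X_{l+1}\cdots X_s,\qquad Y=X'_1\cdots X'_s.
\end{equation*}
Let $U$ be the potential of the pair $(W_{\beta_c}/b,W_\beta/b)$. Change the
variables one at a time, branch after branch, and use~\eqref{swap}. This gives
\begin{align}
[\smooth\mu,\smooth\mu'](h)&=\sum_{j=1}^b\sum_{l=1}^s\int V(t)\,
\esp\bigl[A_l^2h(A_lt+B_j)\bigr]\dif t,\label{D1}\\
[\smooth\mu',\smooth_\beta\mu'](h)&=\sum_{j=1}^b\int U(t)\,
\esp\bigl[Y^2h(Yt+B'_j)\bigr]\dif t.\label{D2}
\end{align}
Here $B_j$ and $B'_j$ are the contributions of the $b-1$ other branches. They
have mean $1-1/b$ and are independent of $A_l$ and~$Y$.

For small $\eps$ we have
\begin{equation}\label{D3}
\int U(t)(1+t^{p-2})\,\dif t\le C\eps,\qquad
\int\frac{U(t)}{1+t}\,\dif t\ge c\eps.
\end{equation}
Indeed, the first integral is a combination of $\phi_\beta(2)-\phi(2)$ and
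$\phi_\beta(p)-\phi(p)$. The second is the increment of
$\beta\mapsto\esp(1+W_\beta/b)\log(1+W_\beta/b)$. The derivative of this
function is $1/b$ times the covariance of $\omega$ and $\log(1+W_\beta/b)$
under $W_\beta\Proba$, which is positive.

\section{The upper bound on the free energy}\label{sec6}

Suppose first that $\beta_c=\beta_2$. At the parameter $\beta$ and the
exponent~2, \eqref{ric} gives $u_{n+1}\le u_n+q(u_n)+C\eps$, with $u_0\le0$.
The positive part of $u_n$ increases by at most $C\eps$ at each step, as long
as it does not exceed $\sqrt\eps$. So $u_n\le\sqrt\eps$ for
$n\le c\,\eps^{-1/2}$, and Lemma~\ref{time}(1) gives the desired bound.

In the rest of this section $\beta_c>\beta_2$, so that $p<2$ and
$\alpha=3/2$. We start the supercritical dynamics from the critical fixed
point. Let $\mu_k=\smooth_\beta^k\M$. Since
$\M=\smooth\M\preceq\smooth_\beta\M$, this sequence increases, and
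$\smooth_\beta^k\delta_1\preceq\mu_k$. Put
\begin{equation*}
x_k=\kappa_\beta(p)\,m_{\mu_k}(p)-1,\qquad
J_k(f)=[\M,\mu_k]\bigl(t^{p-2}f(t)\bigr).
\end{equation*}
The sequence $(x_k)$ is non-negative and non-decreasing, and
\begin{equation}\label{xJ}
x_k=x_0+p(p-1)\kappa_\beta(p)J_k(1).
\end{equation}
By Lemma~\ref{time}(1), it suffices to show that $x_k\le1$ for
$k\le c\,\eps^{-3/4}$.

\begin{lemma}\label{doubling}
We have $x_1\le C\eps$. If $k\ge1$ and $x_k\le1/k$, then
$x_{k+1}\le Cx_{\lceil k/2\rceil}$.
\end{lemma}

\begin{proof}
As $\kappa(p)m(p)=1$, we have $x_0\le C\eps$. The argument for~\eqref{Rmon}
shows that $R_\M(p)$ decreases when $\beta_c$ is replaced by $\beta$ in the
weights. So $m_{\mu_1}(p)-m(p)\le(\phi_\beta(p)-\phi(p))m(p)^s\le C\eps$.

By \eqref{ric} and \eqref{Rmon}, $x_{i+1}=x_i+q(x_i)+d_i$ with $(d_i)$
non-increasing. Hence $x_i\ge d_0+\dots+d_{i-1}\ge id_i$. For $1\le i\le k$ we
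have $x_i\le1/i$, so $x_{i+1}\le x_i+Cx_i^2+x_i/i\le(1+C/i)x_i$. Multiply these
inequalities for $\lceil k/2\rceil\le i\le k$.
\end{proof}

For small $\lambda>0$ and a constant $D$, consider the test functions
\begin{equation*}
\chi(t)=\min(1,t^{-\lambda}),\qquad\psi(t)=1-\chi(t)+D\lambda.
\end{equation*}

\begin{lemma}\label{lyapunov}
There are $D$, $c$, $C$ such that, if $\eps$ and $\lambda$ are small enough and
$x_k\le\lambda$, then
\begin{equation*}
J_{k+1}(\psi)\le J_k(\psi)-c\lambda^{3/2}J_k(\chi)+Cx_kJ_k(1)+C\eps\lambda.
\end{equation*}
\end{lemma}

\begin{proof}
Assume $D\ge2/(2-p)$ and $D\lambda\le1$. Let $h(t)=t^{p-2}\psi(t)$ and
$\iota(t)=\min(1,1/t)$. We have
\begin{equation*}
J_{k+1}(\psi)=[\smooth\M,\smooth\mu_k](h)+[\smooth\mu_k,\smooth_\beta\mu_k](h),
\end{equation*}
and we use \eqref{D1} and \eqref{D2} with $\mu=\M$, $\mu'=\mu_k$. We shall need
the inequality
\begin{equation}\label{chi}
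1-\chi(t)\le1-t^{-\lambda}+\lambda/t\qquad(t>0).
\end{equation}

\emph{The first bracket.} Until $D$ is chosen, the constants do not depend on
it. Since $t\psi'(t)\le\lambda$, we have
$-h'(t)\ge\frac12(2-p)D\lambda t^{p-3}$. The variables $B_j$ have bounded
moments of order~$p$, so $\Proba(B_j\ge c)\ge c$. Therefore
\begin{equation*}
\esp h(t+B_j)\le t^{p-2}\bigl(\psi(t)-cD\lambda\,\iota(t)\bigr).
\end{equation*}
Write $\tesp f(A)=b\sum_l\esp[A_l^pf(A_l)]$. By~\eqref{D1}, the first bracket
is at most $J_k(f)$, where
\begin{equation*}
f(t)=\tesp\psi(At)-cD\lambda\tesp\iota(At).
\end{equation*}
We have $\tesp1\le(1+x_k)^{s-1}\le1+Cx_k$. By \eqref{alpha} and
$\M\preceq\mu_k$, we have
$\tesp A^{-\lambda}\ge\Lambda(p-\lambda)\ge1+c\lambda^{3/2}$. By Jensen's
inequality, $\tesp A^{-1}\le sb$. So \eqref{chi} gives, for $t\ge1$,
\begin{equation*}
\tesp\psi(At)\le\psi(t)+Cx_k-c\lambda^{3/2}\chi(t)+sb\lambda\,\iota(t).
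\end{equation*}
This also holds for $t<1$, because the left hand side is non-decreasing and the
right hand side is constant on $(0,1]$. Moreover
$\tesp\iota(At)\ge\iota(t)\tesp\iota(A)\ge c\,\iota(t)$. So we can fix $D$ large
enough that $f\le\psi+Cx_k-c\lambda^{3/2}\chi$.

\emph{The second bracket.} As $h$ is decreasing, \eqref{D2} bounds it by
\begin{equation*}
b\int U(t)\,t^{p-2}\esp[Y^p\psi(Yt)]\,\dif t.
\end{equation*}
We have $\psi(Yt)\le1-\chi(Y)+\lambda\log_+t+D\lambda$. By~\eqref{chi},
\begin{equation*}
\esp[Y^p(1-\chi(Y))]\le m_{\mu_k}(p)^s-m(p-\lambda)^s+\lambda\le C\lambda,
\end{equation*}
because $m_{\mu_k}(p)-m(p)\le Cx_k$ and, by~\eqref{alpha},
$m(p)-m(p-\lambda)\le C\lambda$. Now \eqref{D3} shows that the second bracket
is at most $C\eps\lambda$.
\end{proof}

We can now finish the proof of the upper bound. Since $\chi\ge1-\psi$,
Lemma~\ref{lyapunov} provides $\eta\in(0,1)$ such that
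$x_i\le\eta\lambda^{3/2}$ implies
\begin{equation*}
J_{i+1}(\psi)+\tfrac12c\lambda^{3/2}J_i(1)
\le(1+c\lambda^{3/2})J_i(\psi)+C\eps\lambda.
\end{equation*}
Suppose that $1\le k\le\lambda^{-3/2}$ and $x_k\le\eta\lambda^{3/2}$. Divide
the last inequality by $(1+c\lambda^{3/2})^{i+1}$, which lies between 1 and a
constant, and sum over $0\le i\le k$. As $J_0=0$, we get
\begin{equation*}
\sum_{i=0}^kJ_i(1)\le C(k+1)\,\eps\lambda^{-1/2}.
\end{equation*}
By monotonicity, $J_{\lceil k/2\rceil}(1)\le C\eps\lambda^{-1/2}$. Then
\eqref{xJ} and Lemma~\ref{doubling} give $x_{k+1}\le C\eps\lambda^{-1/2}$.

Take $\lambda=M\sqrt\eps$, with a constant $M$ so large that this last bound is
at most $\eta\lambda^{3/2}$. For small $\eps$ we also have
$x_1\le\eta\lambda^{3/2}$. By induction $x_k\le\eta\lambda^{3/2}$ for all
$k\le\lambda^{-3/2}=M^{-3/2}\eps^{-3/4}$. This proves the upper bound in
Theorem~\ref{main}.

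\section{The lower bound on the free energy}\label{sec7}

The two kinds of critical points are treated together. This time we run the
critical dynamics for $n$ generations, and then switch to~$\beta$. On a
logarithmic scale, the resulting perturbation is bounded from below by a
quantity which is fed at rate~$\eps$, is carried by a killed random walk, and
interacts quadratically with itself.

The following rough count may help the reader when $p<2$. The walk needs a time
$L^{3/2}$ to reach height~$L$, and gets there with probability $1/L$. So a mass
$\eps L^{1/2}$ gathers at height~$L$. The quadratic term takes over when this
exceeds $L^{-3/2}$, that is, for $L\approx\eps^{-1/2}$, which corresponds to a
time $\eps^{-3/4}$.

\subsection{A killed random walk}

Let $A=a_1X_2\cdots X_s$, where the factors are independent and the $X_l$ have
law~$\M_n$. Define a measure $\nu=\nu_n$ on $\mathbb R$ by
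$\int f\,\dif\nu=sb\esp[A^pf(\log A)]$. Then
\begin{equation*}
\int\e^{-\lambda x}\nu(\dif x)=\Lambda_n(p-\lambda).
\end{equation*}
In particular the mass of $\nu$ is at most~1.

\begin{lemma}\label{exponent}
For fixed $\theta\ge0$, as $L\to\infty$ and $n/L^\alpha\to\infty$,
\begin{equation*}
\Lambda_n(p-\theta/L)=1+\bigl(c_0\theta^\alpha+o(1)\bigr)L^{-\alpha}.
\end{equation*}
\end{lemma}

\begin{proof}
At the parameter $\beta_c$ and the exponent $p$ we have $u_n\le u=0$ and,
by~\eqref{Rmon}, $\Delta_n\le\Delta=0$. So \eqref{ric} gives
$|u_{n+1}|\le|u_n|-cu_n^2$, whence $|u_n|\le C/n$. In other words, the
potential $V$ of $(\M_n,\M)$ satisfies $\int V(t)t^{p-2}\dif t\le C/n$. As
$V(t)\le t$, splitting the integral at $\e^{-1/\lambda}$ gives, for
$0<\lambda<p-1$,
\begin{equation*}
0\le\Lambda(p-\lambda)-\Lambda_n(p-\lambda)
\le C\int V(t)\,t^{p-2-\lambda}\dif t\le C\bigl(n^{-1}+\e^{-1/\lambda}\bigr).
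\end{equation*}
It remains to use~\eqref{alpha}.
\end{proof}

Put $\pi(y)=1/(1+\e^{-y})$. Consider the sub-Markov kernel and its Green
function
\begin{equation*}
Pf(y)=\int\pi(y+x)f(y+x)\,\nu(\dif x),\qquad
G_t(y,I)=\sum_{0\le j<t}P^j\ind_I(y).
\end{equation*}

\begin{lemma}\label{green1}
Let $0<r<r'$, with $r\ge2$ if $\alpha=1$. There is $C$ such that, for $L\ge C$,
$n\ge CL^\alpha$ and $y\in[rL,r'L]$,
\begin{equation*}
G_{CL^\alpha}(y,[L,2L])\ge L^\alpha/C.
\end{equation*}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples along which $C\to\infty$ and
$y/L$ tends to some $y_*\in[r,r']$. Let $(S_j)$ be the random walk whose steps
have law $\nu/\nu(\mathbb R)$. Let $(\xi_t)$ be the L\'evy process with
$\esp\e^{-\theta\xi_t}=\e^{c_0t\theta^\alpha}$ for $\theta\ge0$. According as
$\alpha=1$, $3/2$ or~$2$, it is a negative drift, a centered stable process
with no negative jumps, or a Brownian motion.

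By Lemma~\ref{exponent}, the Laplace transform of
$S_{\lfloor L^\alpha\rfloor}/L$ converges to that of $\xi_1$ for all
$\theta\ge0$. This implies convergence in law, as one sees after tilting both
laws by $\e^{-x}$. For random walks, convergence at time~1 implies convergence
in the Skorokhod space \cite[Theorem~16.14]{Kallenberg}. So
$(S_{\lfloor tL^\alpha\rfloor}/L)_{t\ge0}$ converges to~$\xi$.

Let $r_0=\min(r,1)/2$. During $O(L^\alpha)$ steps spent above $r_0L$, the
probability that the chain $P$ is killed tends to~0. By Fatou's lemma,
\begin{equation*}
\liminf L^{-\alpha}G_{CL^\alpha}(y,[L,2L])\ge\int_0^\infty
\Proba\Bigl(1<y_*+\xi_t<2,\ y_*+\inf_{[0,t]}\xi>r_0\Bigr)\dif t.
\end{equation*}
The right hand side is positive. Indeed $\xi$ is unbounded below and goes down
without jumps, and for $\alpha>1$ it leaves any bounded interval around~0
through the top with positive probability. This is a contradiction.
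\end{proof}

When $p<2$ we also need to start at a bounded height. The test function used
for this is the positive part of a sum of exponentials, a device familiar from
the study of the Fisher--KPP equation.

\begin{lemma}\label{green2}
Suppose $p<2$. There are $y_0$ and $C$ such that, for $L\ge C$,
$n\ge CL^{3/2}$ and $y\in[y_0,y_0+1]$,
\begin{equation*}
G_{CL^{3/2}}(y,[L,2L])\ge L^{1/2}/C.
\end{equation*}
\end{lemma}

\begin{proof}
Throughout, $L$ and $n/L^{3/2}$ are large. Let
$\mathcal Af(z)=\int f(z+x)\nu(\dif x)-f(z)$. This operator multiplies
$\e^{-\lambda z}$ by $\Lambda_n(p-\lambda)-1$. Consider the polynomial
\begin{equation*}
Q(x)=(x-\delta)\bigl((1-x)^3+\delta(1-x)\bigr)=\sum_{i=0}^4q_ix^i.
\end{equation*}
For $\delta=0$ we have $\sum q_ii^{3/2}=9\sqrt3-6\sqrt2-7>1/10$. Fix small
$\delta>0$ and $r>0$ such that $\sum q_ii^{3/2}x^i\ge1/20$ when
$|\log x|\le r$. By Lemma~\ref{exponent}, the function
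$\psi_1(z)=Q(\e^{-z/L})$ satisfies $\mathcal A\psi_1\ge cL^{-3/2}$ on
$[-1,rL]$.

Let $\theta=(p-1)/3$ and $\psi_2(z)=\e^{-\theta z}-\delta'\e^{-2\theta z}$. As
$\Lambda_n(p-\theta)\to\Lambda(p-\theta)>1$, we can fix $\delta'\in(0,1)$ such
that $\mathcal A\psi_2(z)\ge c\,\e^{-\theta z}$ for $z\ge-1$. The function
$\psi_2$ is bounded above, and $\psi_1\le-c/L$ on $(-\infty,-1]$. So, for a
small fixed $\rho>0$, the function $\psi=\psi_1+\rho\psi_2/L$ has the following
properties, where $r'=\log(2/\delta)$:
\begin{itemize}
\item $\psi\le0$ outside $[-1,r'L]$, and $\psi(z)\le C(2+z)/L$ on this interval;
\item $\psi\ge c/L$ on $[0,1]$;
\item $\mathcal A\psi(z)\ge cL^{-3/2}+cL^{-1}\e^{-\theta z}$ on $[-1,rL]$.
\end{itemize}
By the first property $\e^{-z}\psi_+(z)\le CL^{-1}\e^{-\theta z}$ for all~$z$.
Since $1-\pi(y)\le\e^{-y}$,
\begin{equation*}
\int\bigl(1-\pi(y_0+z+x)\bigr)\psi_+(z+x)\,\nu(\dif x)
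\le C\e^{-y_0}L^{-1}\e^{-\theta z}.
\end{equation*}
Hence, for a large fixed $y_0$, the function $\Psi(y)=\psi_+(y-y_0)$ satisfies
\begin{equation*}
P\Psi\ge\Psi+cL^{-3/2}\quad\text{on}\quad
\Omega=\{y\le y_0+rL:\Psi(y)>0\}.
\end{equation*}

Run the chain $P$ from $y\in[y_0,y_0+1]$, and let $\tau$ be the first time it
is killed or leaves~$\Omega$. Let $E$ be the event that at time $\tau$ it is
alive and lies in $[y_0+rL,y_0+r'L]$. With the convention that $\Psi$ vanishes
after killing, the value of $\Psi$ at time $\tau$ is at most $C\ind_E$.
Optional stopping gives
\begin{equation*}
C\Proba(E)\ge c/L+cL^{-3/2}\esp\tau.
\end{equation*}
So $\Proba(E)\ge c/L$ and, by Markov's inequality,
$\Proba(\tau>CL^{3/2})\le\Proba(E)/2$ for a suitable~$C$. Thus
$\Proba(E,\ \tau\le CL^{3/2})\ge c/L$. We conclude with the strong Markov
property and Lemma~\ref{green1}.
\end{proof}

\subsection{A quadratic inequality}

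Let now $\mu_k=\smooth_\beta^k\M_n$. As
$\M_n\preceq\smooth\M_n\preceq\smooth_\beta\M_n$, this sequence increases, and
$\mu_k\preceq\smooth_\beta^{n+k}\delta_1$. Let $V_k$ be the potential of
$(\M_n,\mu_k)$. We introduce its Stieltjes transform, and pass to a logarithmic
scale:
\begin{equation*}
\Gamma_k(x)=\int_0^\infty\frac{V_k(t)}{x+t}\,\dif t,\qquad
\gamma_k(y)=\e^{(p-1)y}\Gamma_k(\e^y),\qquad v_k(y)=\e^{(p-1)y}V_k(\e^y).
\end{equation*}
All these functions increase with~$k$. We also put
\begin{equation*}
K_1(y)=\frac{\e^{(p-1)y}}{1+\e^y},\qquad K_2(y)=\frac{\e^{(p+1)y}}{(1+\e^y)^3},
\end{equation*}
so that $\gamma_k=K_1*v_k$.

\begin{lemma}\label{quadratic}
There is $c>0$ such that, for small $\eps$ and all $n$ and $k$,
\begin{equation}\label{Q}
\gamma_{k+1}\ge\pi\cdot(\nu*\gamma_k)+\sigma_k,\quad\text{where}\quad
\sigma_k=c\,\eps K_1+c\,\pi\cdot(K_2*v_k*v_k).
\end{equation}
\end{lemma}

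\begin{proof}
Fix $x=\e^y$ and let $h(t)=1/(x+t)$. We have
\begin{equation*}
\Gamma_{k+1}(x)\ge[\smooth\M_n,\smooth\mu_k](h)
+[\smooth\mu_k,\smooth_\beta\mu_k](h),
\end{equation*}
and we use \eqref{D1} and \eqref{D2} with $\mu=\M_n$, $\mu'=\mu_k$. By the
Cauchy--Schwarz inequality,
\begin{equation*}
\esp\bigl[Y^2h(Yt+B'_j)\bigr]\ge\frac1{x+1+t}\ge\frac1{(1+x)(1+t)}.
\end{equation*}
By~\eqref{D3}, the second bracket is at least $c\eps/(1+x)$.

By Jensen's inequality, $\esp h(t+B_j)\ge h(t+1)\ge\pi(y)h(t)$. So the first
bracket is at least $\pi(y)\,b\sum_l\esp\Phi(A_l)$, where
\begin{equation*}
\Phi(z)=\int\frac{z^2V_k(t)}{x+zt}\,\dif t=z\,\Gamma_k(x/z),\qquad
\Phi''(z)=\int\frac{2x^2V_k(t)}{(x+zt)^3}\,\dif t\ge0.
\end{equation*}
The variable $A_1$ is distributed as $A$, and $A_1\preceq A_l$. So each term is
at least $\esp\Phi(A)$. For $l=2$ we compute the difference. With
$A'=a_1X_3\cdots X_s$, \eqref{swap} gives
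\begin{align*}
\esp\Phi(A_2)-\esp\Phi(A_1)&=\iint V_k(t)V_k(t')\,
\esp\frac{2x^2A'^2}{(x+A'tt')^3}\,\dif t\,\dif t'\\
&\ge c\iint V_k(t)V_k(t')\,\frac{x^2}{(x+tt')^3}\,\dif t\,\dif t',
\end{align*}
because $A'$ has mean $1/b$ and a moment of order $p$ bounded uniformly in~$n$.
After multiplication by $x^{p-1}$, the last double integral becomes
$K_2*v_k*v_k(y)$, the term $sb\esp\Phi(A)$ becomes $\nu*\gamma_k(y)$, and
$1/(1+x)$ becomes $K_1(y)$.
\end{proof}

For $f\ge0$, \eqref{Q} gives
$\int f\gamma_{k+1}\ge\int(Pf)\gamma_k+\int f\sigma_k$. Since $\sigma_k$
increases with~$k$, we get by iteration
\begin{equation}\label{duhamel}
\int_I\gamma_{k+j}(y)\,\dif y\ge\int\sigma_k(y)\,G_j(y,I)\,\dif y.
\end{equation}

Call an integer $T$ \emph{tame} if $\esp Z_T\log Z_T\le1+\log b$ at the
parameter~$\beta$. By Lemma~\ref{time}(2), we have to find an integer of order
$\eps^{-\zeta}$ which is not tame.

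\begin{lemma}\label{apriori}
Suppose that $T$ is tame. If $n+k\le T$, then $\Gamma_k\le1+\log b$. If $y\ge0$
and $n+k+y\le T$, then $\Gamma_k(\e^y)\le C\e^{-cy}$.
\end{lemma}

\begin{proof}
We have $\Gamma_k(x)\le[\delta_1,\smooth_\beta^T\delta_1](1/t)\le1+\log b$.
Next, $\Gamma_k$ is decreasing and $b\esp[A;A\ge1/(10b)]\ge9/10$. So, for
$x\ge9$, the linear term of \eqref{Q} gives
\begin{equation*}
\Gamma_{k+1}(x)\ge\tfrac9{10}\,sb\esp[A\,\Gamma_k(x/A)]
\ge\tfrac32\,\Gamma_k(10bx).
\end{equation*}
Hence $\Gamma_k(9(10b)^j)\le(2/3)^j(1+\log b)$ whenever $n+k+j\le T$.
\end{proof}

\subsection{Descent through the scales}

Define
\begin{equation*}
w_k(L)=L^{\alpha}\int_L^{2L}\gamma_k\quad\text{if }p<2,\qquad
w_k(L)=L^{\alpha-1}\int_L^{2L}\gamma_k\quad\text{if }p=2.
\end{equation*}

\begin{lemma}\label{descent}
There is $C_1\ge1$ with the following properties. Let $\eps$ be small,
$L\ge C_1$, $n\ge C_1L^\alpha$ and $j=\lceil C_1L^\alpha\rceil$.
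\begin{enumerate}
\item We have $w_j(L)\ge\eps L^{\alpha/\zeta}/C_1$.
\item If $T$ is tame, $n+k+C_1L\le T$ and $w_k(L)\ge1$, then
$w_{k+j}(L/2)\ge w_k(L)^2/C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use \eqref{duhamel} with $\sigma_0=c\eps K_1$. If $p<2$, then
$\sigma_0\ge c\eps$ on $[y_0,y_0+1]$, and Lemma~\ref{green2} gives
$w_j(L)\ge c\eps L^2$. If $p=2$, then $\sigma_0\ge c\eps$ on $[2L,3L]$, and
Lemma~\ref{green1} gives $w_j(L)\ge c\eps L^{2\alpha}$.

(2) We first locate the mass of~$v_k$. Let $y\in[L,2L]$. The values
$t\ge\e^{r'L}$ contribute at most $2\e^{2L}\Gamma_k(\e^{r'L})$ to
$\gamma_k(y)$. By Lemma~\ref{apriori}, this is at most $C\e^{-L}$ for a
suitable constant $r'\ge1$, provided $C_1\ge r'$.

Suppose $p<2$, and let $r=1-p/2$. As $V_k\le1$, the values $t\le\e^{rL}$
contribute at most $\e^{rL+(p-2)y}\le\e^{-rL}$ to $\gamma_k(y)$. Both
contributions are negligible for large $L$, since $w_k(L)\ge1$. As $K_1$ is
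integrable, we deduce that
\begin{equation*}
\int_{rL}^{r'L}v_k\ge cL^{-\alpha}w_k(L),\qquad\text{hence}\qquad
\int_{2rL}^{2r'L+1}\sigma_k\ge cL^{-2\alpha}w_k(L)^2.
\end{equation*}

Suppose $p=2$. Then $K_1\le1$, and $K_2\ge1/8$ on $\mathbb R_+$. This time we
get
\begin{equation*}
\int_{-\infty}^{r'L}v_k\ge cL^{-\alpha}w_k(L),\qquad\text{hence}\qquad
\int_{2r'L}^{3r'L}\sigma_k\ge cL^{1-2\alpha}w_k(L)^2.
\end{equation*}

In both cases, \eqref{duhamel} and Lemma~\ref{green1}, applied at scale $L/2$,
give $w_{k+j}(L/2)\ge c\,w_k(L)^2$ when $C_1$ is large enough.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Define $L$ by
$\eps L^{\alpha/\zeta}=2C_1^2$, so that $L^\alpha=C\eps^{-\zeta}$. Put
\begin{equation*}
n=k_0=\lceil C_1L^\alpha\rceil,\qquad L_i=2^{-i}L,\qquad
k_{i+1}=k_i+\lceil C_1L_i^\alpha\rceil,
\end{equation*}
and let $i_*$ be the first index such that $L_{i_*}<C_1$. Since $\alpha\ge1$,
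the integer $T=n+k_{i_*}+\lceil C_1L\rceil$ is at most $C\eps^{-\zeta}$.

Suppose that $T$ is tame. Lemma~\ref{descent} gives, by induction,
$w_{k_i}(L_i)\ge C_12^{2^i}$ for $0\le i\le i_*$. But $L_{i_*}<C_1$, so
Lemma~\ref{apriori} bounds $w_{k_{i_*}}(L_{i_*})$ by a constant independent
of~$\eps$. As $i_*\to\infty$ when $\eps\to0$, this is impossible for
small~$\eps$. So $T$ is not tame, and Lemma~\ref{time}(2) gives
$F(\beta)\ge cs^{-3T}\ge\exp(-C\eps^{-\zeta})$.\qed

\section{Final remarks}

In the linear theory, the range of finite moments typically shrinks to $p\le1$
as the critical point is approached, and the critical martingale vanishes. On
the diamond lattice, by Proposition~\ref{critical}, the martingale is bounded
in $L^{p_c}$, with $p_c>1$, uniformly on $[0,\beta_c]$. When
$\beta_c>\beta_2$, criticality shows in the logarithmic correction of
Theorem~\ref{tails}, whose exponent jumps from $1/2$ to $3/2$.

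Proposition~\ref{gauss} shows that the second moment condition of~\cite{BP} is
sometimes the exact answer to the question asked there, and sometimes not. When
it is not, Theorem~\ref{criterion} and Proposition~\ref{certificate} give upper
and lower bounds which converge to~$\beta_c$, but we have no closed formula for
this number.

Finally, the two constants in Theorem~\ref{main} do not match. Does
$\eps^\zeta\log F(\beta_c+\eps)$ have a limit as $\eps$ decreases to~0?

\end{document}
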